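# Stretched-exponentially long-lived finite-momentum pairing states in a periodically tilted optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Fermi-Hubbard model in a uniform time-dependent force, with hopping $J$ and interaction $U\neq0$ held constant. We prove that a sinusoidal force of frequency $\omega$, supplemented by one short pulse and weak sidebands, moves a pair condensate to any chosen center-of-mass momentum and freezes it there. For large $\omega$, the resulting Fulde-Ferrell-like state survives for at least $\exp[(\omega/|U|)^\gamma]$ periods, where $\gamma>0$ is an absolute constant. During this time the stroboscopic error in the pair correlations is stretched-exponentially small, uniformly in the distance and in the system size. The result holds in every dimension, for every ratio $J/U$ and for every initial state. It therefore also restores dynamical localization, for stretched-exponentially long times, in a clean lattice whose interactions are never switched off.

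## I. Introduction

Ultracold atoms in optical lattices realize Hubbard models whose parameters can be changed during an experiment. One of the simplest controls is a uniform oscillating force. It multiplies the hopping by a Bessel function, and at a zero of that function free particles stop spreading [1,2]. The phase of the force can also displace the momentum distribution [3].

In Ref. [4], Nocera, Polkovnikov and Feiguin applied such a force to the attractive Hubbard chain. Their simulations, on up to 24 sites, showed a pair condensate whose momentum oscillates around a tunable nonzero value, resembling a Fulde-Ferrell (FF) state [5]. With the interaction on, the condensate peak decays or beats. They froze it by tuning to the Bessel zero and quenching the interaction to zero. References [6,7] obtained finite-momentum pairing from strong-coupling Floquet Hamiltonians, by mean-field theory and by numerics respectively. None of these works proves a bound on the lifetime.

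The obstacle is that interactions destroy dynamical localization [8]. At the Bessel zero, pair hopping and pair interactions of order $J^2|U|/\omega^2$ remain [6,9], and a second harmonic can cancel some of the leading terms [9]. Localization has been recovered by adding disorder [10], or by never letting hopping and interaction act at the same time [11]. Prethermalization theorems [12] and dynamical freezing [13] protect particular emergent conserved quantities, rather than the whole state.

In this paper we show that the force alone can boost and freeze the interacting system, with an error smaller than every power of $1/\omega$. This extends the tuning and freezing of Ref. [4] to nonzero interaction, arbitrarily large systems and stretched-exponentially long times. We know of no earlier result beyond a power law in this setting.

Our recursion follows the pattern of the Solovay-Kitaev algorithm [14], its inverse-free version [15], and concatenated decoupling schemes [16,17]. References [15-17] remove errors by averaging them over a group of control operations. This is impossible here, because the force commutes with every density-density term. We instead solve a fixed-point problem for a correcting sequence that also cancels its own errors. Steering in a truncated free Lie algebra is a standard idea of control theory [18], and Ref. [19] synthesizes Lie polynomials from freely modulated couplings. Truncating at an order that grows with $\omega$ is borrowed from Ref. [12].

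Section II defines the model and the reference frames. Section III states and proves the main theorem. Section IV applies it to the pairing state, and Section V concludes.

## II. MODEL

We take a box of $L$ sites in $\mathbb Z^d$ with open boundaries. The Hamiltonian is

$$H_{\rm lab}(t)=H-F(t)X,\qquad H=-J(K+K^\dagger)+UD, \tag{1}$$

$$K=\sum_{r,\mu,\sigma}c^\dagger_{r+e_\mu,\sigma}c_{r,\sigma},\qquad D=\sum_r n_{r\uparrow}n_{r\downarrow},\qquad X=\sum_{r,\sigma}\bar r\,n_{r\sigma},$$

where $J>0$ and $\bar r=r_1+\dots+r_d$. The model of Ref. [4] has $d=1$ and $U<0$. We set $\hbar=|U|=1$ and take the carrier frequency $\omega$ to be an integer in these units.

With $\Delta_r=c_{r\downarrow}c_{r\uparrow}$, the pair correlation function and, on the chain, its Fourier transform are

$$P_{r,r'}=\langle\Delta_r^\dagger\Delta_{r'}\rangle,\qquad P(k)=\frac1L\sum_{r,r'}e^{ik(r-r')}P_{r,r'}. \tag{2}$$

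The boost $B_Q=e^{iQX/2}$ turns $P(k)$ into $P(k-Q)$. We write $z_0\simeq2.4048$ for the first zero of the Bessel function $\mathcal J_0$. The letter $C$ denotes absolute constants that may change from line to line.

### A. Laboratory and rotating reference frames

A single hop changes $D$ by $0$ or $\pm1$. Hence $K=K_{-1}+K_0+K_1$, with $[UD,K_s]=sK_s$ and $[X,K_s]=K_s$. Each $K_s$ is a sum over bonds of even two-site operators of norm at most 2.

For any $f$ with $\dot f=F$, write the laboratory propagator as

$$\mathcal U(t)=e^{if(t)X}e^{-iUDt}\,W(t)\,e^{-if(0)X}. \tag{3}$$

Then $W(0)=1$ and $\dot W=\hat\xi W$, where

$$\hat\xi(t)=\sum_{s=-1}^{1}\big[\hat a_s\cos(st-f(t))+\hat b_s\sin(st-f(t))\big], \tag{4}$$

with $\hat a_s=iJ(K_s+K_s^\dagger)$ and $\hat b_s=J(K_s^\dagger-K_s)$. Since $D$ has integer spectrum, $e^{-iUDt}=1$ whenever $t$ is a multiple of $2\pi$.

### B. Formal propagator

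Replace the six operators $\hat a_s,\hat b_s$ by free noncommuting letters $a_s,b_s$. Equation (4) then defines a formal generator $\xi(t)$. The formal propagator solves $\dot S=\xi S$ with $S(0)=1$. It depends only on $f$, and it also makes sense for complex $f$.

For a series $x=\sum_wx_ww$ over words $w$, define

$$\|x\|_R=\sum_w|x_w|R^{|w|}.$$

This norm is submultiplicative. Let $\pi_N$ delete all words of length at least $N$, and write $x\equiv_Nx'$ if $\pi_Nx=\pi_Nx'$. Then

$$x\equiv_N0\quad\Longrightarrow\quad\|x\|_\rho\le(\rho/R)^N\|x\|_R\qquad(\rho\le R). \tag{5}$$

We use two classical results [20].

1. *Chen's theorem and the Baker-Campbell-Hausdorff theorem.* The logarithm of any product of formal propagators and exponentials of linear combinations of letters is a Lie series. That is, each of its homogeneous parts is a sum of nested commutators.
2. *The Dynkin-Specht-Wever theorem.* A homogeneous Lie polynomial $x=\sum_{|w|=k}x_ww$ equals $k^{-1}\sum_wx_w[w]$, where $[y_1\cdots y_k]=[y_1,[y_2,\dots[y_{k-1},y_k]\dots]]$.

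## III. Analytical results

**Theorem.** There are absolute constants $C,\Lambda,a,\omega_0$ with the following property. Let $\omega\ge\omega_0$ be an integer and let $N\in\{2,4,8,\dots\}$. Then there is a multiple $T\le2\pi\Lambda^N$ of $2\pi$ and, for each $Q\in[-\pi,\pi]$, a piecewise smooth force on $[0,T]$,

$$F_Q(t)=z_0\omega\cos\omega t+\frac{Q\omega}{4\pi}\,\mathbf 1_{[0,2\pi/\omega]}(t)+\delta F_Q(t),\qquad|\delta F_Q|\le C\sqrt\omega, \tag{6}$$

for which the bounds below hold. The force does not depend on $J$, $d$ or $L$. Put

$$\kappa=\frac{C\,dJ\,N^a}{\sqrt\omega},\qquad\varepsilon=C\sqrt\omega\,(\Lambda\kappa)^N .$$

Every operator $O$ supported on $p$ sites, not necessarily adjacent, satisfies

$$\|\mathcal U(T)^\dagger O\,\mathcal U(T)-B_Q^\dagger OB_Q\|\le2^p\varepsilon\|O\|. \tag{7}$$

If $\kappa\le1/2$, then for all $0\le t\le T$ it also satisfies

$$\|W(t)^\dagger OW(t)-O\|\le2^p(6\kappa+\varepsilon)\|O\|. \tag{8}$$

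For fixed $N$, the period stays bounded as $\omega\to\infty$ and $\varepsilon=O(\omega^{-(N-1)/2})$.

Alternatively, put $\gamma=1/(4a)$ and let $N$ be the largest power of two not exceeding $\omega^\gamma$. Then $N>\omega^\gamma/2$ and $\kappa\le CdJ\omega^{-1/4}$. Above a threshold frequency that depends only on $dJ$, we have $\Lambda\kappa\le e^{-6}$ and

$$\varepsilon\le C\sqrt\omega\,e^{-3\omega^\gamma}\le e^{-2\omega^\gamma}. \tag{9}$$

The proof occupies the rest of this section. Parts A-D construct a force whose formal propagator is trivial below degree $N$. Part E transfers this to the many-body system.

### A. Elementary driving slots

A *slot* is a time interval of length $2\pi$. It is labeled by a real $q$ with $|q|\le\pi/2$ and by a point of the complex ball

$$\mathcal B=\Big\{v=\sum_s(\alpha_sa_s+\beta_sb_s):\ \|v\|_1<\omega^{-1/2}\Big\}.$$

For real $v$, let $u_v(t)=(2\pi)^{-1}\sum_s(\alpha_s+i\beta_s)e^{-ist}$ and

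$$h_v(t)=\frac{z_0\,{\rm Im}\,u_v(t)\,\sin^2\omega t-{\rm Re}\,u_v(t)\,\sin\omega t}{\mathcal J_1(z_0)}. \tag{10}$$

The denominator is nonzero because the zeros of $\mathcal J_0$ are simple. Extend $h_v$ to complex $v$ by linearity. During the slot we take

$$f(t)=z_0\sin\omega t+h_v(t)-q\max(0,1-\omega t/2\pi). \tag{11}$$

Thus $f(0)=-q$ and $f(2\pi)=0$, while $|h_v|\le C\omega^{-1/2}$ and $|\dot h_v|\le C\omega^{1/2}$.

**Lemma 1.** For all sufficiently small $\zeta>0$ and all integers $\omega\ge\zeta^{-2}$, put $R_0=\zeta\sqrt\omega$. Then every slot satisfies

$$\|S(2\pi)e^{-v}-1\|_{R_0}\le C\zeta^2,\qquad\sup_t\|S(t)\|_{R_0}\le2,$$

with $C$ independent of $\zeta$.

*Proof.* All norms are taken at $R_0\ge1$. Denote the generator by $\xi=\xi_{q,v}$. Expand $\xi_{0,v}=\xi_{0,0}+\xi'+\xi''$, where $\xi'$ is linear in $h_v$ and $\xi''$ is the remainder. Then

$$\|\xi\|\le CR_0,\qquad\|\xi'\|\le C\zeta,\qquad\|\xi''\|\le CR_0/\omega\le C\zeta^2 .$$

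Let

$$\Xi(t)=\int_0^t\big[\xi_{0,0}+(\xi_{q,v}-\xi_{0,v})\big]dt' .$$

The function $e^{\pm iz_0\sin\omega t}$ has zero mean over each carrier cycle, so its primitive is $O(1/\omega)$. Integration by parts gives the same bound after multiplication by $e^{ist}$. The difference $\xi_{q,v}-\xi_{0,v}$ vanishes after the first carrier cycle. Hence $\|\Xi\|\le CR_0/\omega$, and both $\|\Xi\|$ and $\|\Xi\xi\|$ are at most $C\zeta^2$.

Next we show that $\int_0^{2\pi}\xi'dt=v$. By linearity it suffices to take $v$ real. Let $\langle\cdot\rangle$ denote the average over $\theta$. Differentiating $\mathcal J_0(z)=\langle e^{-iz\sin\theta}\rangle$ and using Bessel's equation gives

$$\langle-i\sin\theta\,e^{-iz_0\sin\theta}\rangle=-\mathcal J_1(z_0),\qquad\langle-i\sin^2\theta\,e^{-iz_0\sin\theta}\rangle=i\mathcal J_1(z_0)/z_0 .$$

In the integral below, the slow factors have frequencies at most $2<\omega$. Only these carrier averages therefore contribute:

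$$\int_0^{2\pi}(-ih_v)\,e^{i(st-z_0\sin\omega t)}dt=\int_0^{2\pi}u_v\,e^{ist}dt=\alpha_s+i\beta_s .$$

The real and imaginary parts of the left side are the coefficients of $a_s$ and $b_s$ in $\int\xi'dt$, as required.

Finally, integrating $\dot S=\xi S$ by parts gives

$$S(t)-1=\Xi(t)S(t)-\int_0^t\Xi\xi S\,dt'+\int_0^t(\xi'+\xi'')S\,dt' .$$

Thus $\sup\|S-1\|\le C\zeta\sup\|S\|$. For small $\zeta$ this implies $\|S\|\le2$ and $\|S-1\|\le C\zeta$. Substituting back gives $S(2\pi)=1+v+O(\zeta^2)$. Since $\|v\|\le\zeta$, the lemma follows. ∎

### B. Synthesis of commutators

Fix $R>0$. We call the six elements $a_s/R$ and $b_s/R$ *unit letters*. Let $\mathcal L_N$ be the space of complex Lie polynomials of degree less than $N$.

**Lemma 2.** For $N\ge2$ there are $M\le24^N$ triples $(g_\alpha,y_\alpha,\theta_\alpha)$ such that every $x\in\mathcal L_N$ satisfies

$$\tilde x:=\sum_{\alpha=1}^M\theta_\alpha(x)\,g_\alpha y_\alpha g_\alpha^{-1}\equiv_Nx,\qquad\sum_\alpha|\theta_\alpha(x)|\le24^N\|x\|_R . \tag{12}$$

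Here $y_\alpha$ is a unit letter, and $\theta_\alpha$ is a linear functional that is real on real $x$. Each $g_\alpha$ is a product of at most $N-2$ factors $e^{\lambda y}$, with $y$ a unit letter and $0\le\lambda\le1$.

*Proof.* For a word $w=y_1\cdots y_k$ in unit letters, with $k<N$, set

$$Y_w(\lambda)=({\rm Ad}_{e^{\lambda y_1}}-1)\cdots({\rm Ad}_{e^{\lambda y_{k-1}}}-1)\,y_k ,$$

where ${\rm Ad}_gx=gxg^{-1}$. This is a signed sum of $2^{k-1}$ terms $gy_kg^{-1}$ of the required form. The coefficient of $\lambda^n$ is homogeneous of degree $n+1$, and the coefficient of $\lambda^{k-1}$ is $[w]$.

It follows that $\pi_NY_w(\lambda)$ is a polynomial in $\lambda$ of degree less than $N$. Interpolating at $\lambda=l/N$, for $l=0,\dots,N$, gives

$$[w]\equiv_N\sum_l\mu_lY_w(l/N).$$

Here $\mu_l$ is the coefficient of $\lambda^{k-1}$ in $\prod_{l'\ne l}(N\lambda-l')/(l-l')$, so

$$\sum_l|\mu_l|\le\sum_l\frac{(2N)^N}{l!\,(N-l)!}=\frac{(4N)^N}{N!}\le(4e)^N .$$

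Insert this in the Dynkin-Specht-Wever formula for each homogeneous part of $x$. There are at most $(N+1)12^N\le24^N$ terms. Their total weight is at most $(8e)^N\|x\|_R\le24^N\|x\|_R$. ∎

### C. Self-consistent correction

A *gate set* $G$ of length $\ell$ assigns to each pair $(q,v)$ a sequence $G(q,v)$ of slots

$$(q,v_1),\ (0,v_2),\ \dots,\ (0,v_\ell).$$

We require each $v_i\in\mathcal B$ to be holomorphic in $v$, and real for real $v$. The function $f$ is continuous along such a sequence. Because the explicit time dependence in Eq. (4) has period $2\pi$, the formal propagator $S[G(q,v)]$ is the ordered product of those of the slots.

The *error* of $G$ at radius $R$ is

$$\sup_{q,v}\|S[G(q,v)]e^{-v}-1\|_R .$$

Its *excursion* $E_\rho(G)$ is the supremum of $\|S(t)\|_\rho$ over all gates and all intermediate times.

**Lemma 3.** There is an absolute constant $C_0\ge2$ with the following property. Let $N\ge2$, $0<R\le\sqrt\omega$ and $\nu=\lceil2\sqrt\omega/R\rceil$. Suppose $G$ has length $\ell$ and error at most $\eta>0$ at radius $R$, where

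$$C_0^N\nu\eta\le1. \tag{13}$$

Then there is a gate set $G'$ of length at most $C_0^N\nu\ell$, with error at most 1 at radius $R$, such that

$$S[G'(q,v)]\equiv_Ne^v,\qquad E_\rho(G')\le e^{2N\rho/R}E_\rho(G)\quad(\rho\le R). \tag{14}$$

*Proof.* Unmarked norms are taken at $R$. Define

$$A=(24e^2)^N,\qquad\beta=4N\,24^Ne^{4N}\nu\eta,\qquad b=16A\beta .$$

Choose $C_0$ so large that $C_0^N\ge2N24^N$ and that Eq. (13) implies $A^2\beta\le10^{-4}$. Then $b<0.01$ and $5b^2\le\beta$.

*The ideal correction.* For $x\in\mathcal L_N$ with $\|x\|<16\beta$, let

$$\Gamma(x)=\prod_\alpha g_\alpha e^{\theta_\alpha(x)y_\alpha}g_\alpha^{-1}.$$

Block $\alpha$ of this product equals $\exp(\theta_\alpha g_\alpha y_\alpha g_\alpha^{-1})$. Since $\|g_\alpha^{\pm1}\|\le e^N$, Lemma 2 shows that the norms of these exponents sum to at most $b$. Therefore

$$\|\tilde x\|\le b,\qquad\|\Gamma(x)\|\le e^b,\qquad\|\Gamma(x)-1-\tilde x\|\le b^2. \tag{15}$$

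*Its implementation.* Each block contains at most $2N-3$ factors $e^{\lambda y}$ with $|\lambda|\le1$. Implement each factor by $\nu$ copies of the gate $G(0,\lambda y/\nu)$. This is allowed because $\|\lambda y/\nu\|_1\le\omega^{-1/2}/2$.

Let $G_x(q,v)$ consist of $G(q,v)$ followed by all these gates, with the rightmost factor of $\Gamma$ applied first. The number $n$ of added gates is independent of $x$, $q$ and $v$. It satisfies $n+1\le2N24^N\nu$, which gives the length bound.

Let $V_i$ be the product of the targets of the first $i$ added gates, so that $V_0=1$ and $V_n=\Gamma(x)$. Each $V_i$ consists of complete blocks and at most one incomplete block. Hence

$$\|V_i^{\pm1}\|\le e^{2N-3+b}\le e^{2N}.$$

Write the propagator of gate $i$ as $(1+\epsilon_i)$ times its target, with $\|\epsilon_i\|\le\eta$. The index $i=0$ refers to $G(q,v)$. Telescoping gives the exact identity

$$S[G_x(q,v)]e^{-v}=\Gamma(x)\,(1+V_n^{-1}\epsilon_nV_n)\cdots(1+V_0^{-1}\epsilon_0V_0). \tag{16}$$

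The norms of the conjugated errors sum to at most $\beta/2$. So the product of the brackets, and each of its partial products, differs from 1 by at most $\beta$.

Call the left side of Eq. (16) $1+Z$. Equation (15) gives $\|Z-\tilde x\|\le b^2+2\beta$ and $\|Z\|\le2b$. Using $\|\log(1+Z)-Z\|\le\|Z\|^2$, we obtain

$$\|\log(1+Z)-\tilde x\|\le5b^2+2\beta\le4\beta. \tag{17}$$

*The fixed point.* Define

$$\Psi(x)=x-\pi_N\log(1+Z).$$

By Chen's theorem, $\Psi$ takes values in $\mathcal L_N$. It is holomorphic in $(x,v)$, because its coefficients are polynomials in $x$, $v$ and finitely many iterated integrals that are entire in the slot parameters.

Since $\pi_N\tilde x=x$, Eq. (17) shows that $\|\Psi(x)\|\le4\beta$ whenever $\|x\|<16\beta$. On the closed ball $\|x\|\le4\beta$, Cauchy's estimate bounds the derivative of $\Psi$ by $4\beta/12\beta=1/3$. So $\Psi$ is a contraction of that ball.

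Its iterates starting from $x=0$ converge uniformly in $v$. The fixed point $x(q,v)$ is therefore holomorphic in $v$, and real for real $v$. Set $G'(q,v)=G_{x(q,v)}(q,v)$. At the fixed point $\pi_N\log(1+Z)=0$, so $Z\equiv_N0$. Also $\|Z\|\le2b\le1$.

*The excursion.* During the first gate the bound is $E_\rho(G)$. During added gate $i$, the propagator is a product of four factors:

- the running propagator of that gate, with $\rho$-norm at most $E_\rho(G)$;
- $V_{i-1}$, with $\rho$-norm at most $e^{(2N-3+b)\rho/R}$;
- a partial product of the brackets in Eq. (16), with $\rho$-norm at most $1+\beta\rho/R$;
- $e^v$, with $\rho$-norm at most $e^{\rho/R}$.

The last three bounds follow from Eq. (5) for series without constant term. Multiplying them proves Eq. (14). ∎

### D. Doubling the order

Fix $\zeta$ so small that Lemma 1 holds and $3C_0^2C\zeta\le1$, where $C$ is the constant of that lemma. Put

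$$\omega_0=\zeta^{-2},\qquad\Lambda=3C_0^4/\zeta,\qquad N_j=2^j,\qquad R_j=R_0\Lambda^{-j}.$$

Let $G_0(q,v)$ be the single slot $(q,v)$. We obtain $G_{j+1}$ from $G_j$ by applying Lemma 3 with order $N_{j+1}$ and radius $R_j$. The corresponding $\nu_j$ is at most $3\Lambda^j/\zeta$, and

$$C_0^{N_{j+1}}\nu_j\le\Lambda^{N_j}. \tag{18}$$

For $j=0$ this is immediate. For $j\ge1$ the left side is at most $\Lambda^{N_j/2+j}$, and $j\le N_j/2$.

We check the hypothesis (13) by induction. For $j=0$ it follows from Lemma 1 and the choice of $\zeta$. For $j\ge1$, the error series of $G_j$ has norm at most 1 at radius $R_{j-1}$ and contains no word shorter than $N_j$. By Eq. (5), its norm at radius $R_j$ is at most $\Lambda^{-N_j}$. Equation (18) then gives Eq. (13).

Stop at $N_j=N$. By Eq. (18), the length of $G_j$ is at most $\Lambda^{N_0+\dots+N_{j-1}}\le\Lambda^N$. Set $a=2+\log_2\Lambda$ and

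$$\rho=R_j/N=\zeta\sqrt\omega\,N^{1-a}.$$

Lemma 1 and Eq. (14) give

$$E_\rho(G_j)\le2\exp\Big(\sum_{i=1}^j\frac{2N_i\rho}{R_{i-1}}\Big)\le2e^{4/\Lambda}\le3 .$$

We define $F_Q=\dot f$ from the real sequence $G_j(Q/2,0)$, and let $T$ be its duration. By Eq. (11), this force has the form (6). Writing $S_k$ for the degree-$k$ part of its formal propagator, we have shown that

$$S(T)\equiv_N1,\qquad\|S_k(t)\|_1\le3\rho^{-k}\quad(0\le t\le T). \tag{19}$$

### E. Many-body error bound

Let the letters act on operators by commutators: $\Pi(a_s)O=[\hat a_s,O]$ and $\Pi(b_s)O=[\hat b_s,O]$. Extend $\Pi$ linearly and multiplicatively to polynomials.

Each bond term of $\hat a_s$ or $\hat b_s$ has norm at most $4J$. At most $2dp$ bonds touch a set of $p$ sites, and each adds at most one site to the set. For a word $w$ of length $k\ge1$, therefore,

$$\|\Pi(w)O\|\le(16dJ)^k\,p(p+1)\cdots(p+k-1)\|O\|\le2^p(32dJk)^k\|O\|. \tag{20}$$

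The second step uses $p(p+1)\cdots(p+k-1)\le k!\,2^{p+k}$. The bound is independent of $L$.

Put $\kappa=32dJN/\rho=32dJN^a/(\zeta\sqrt\omega)$, and define

$$O_t=\sum_{k=0}^{N-1}\Pi(S_k(t))\,O .$$

We have $\dot S_k=\xi S_{k-1}$ and $\dot W=\hat\xi W$, with $\hat\xi$ anti-Hermitian. All terms but one therefore cancel in the derivative:

$$\frac d{dt}\big(W^\dagger O_tW\big)=-W^\dagger\big[\Pi(\xi S_{N-1})O\big]W .$$

Since $\|\xi\|_1\le6$, Eqs. (19) and (20) bound the right side by $18\rho\,\kappa^N2^p\|O\|$. Integrating, with $T\le2\pi\Lambda^N$ and $\rho\le\sqrt\omega$, gives

$$\|W(t)^\dagger O_tW(t)-O\|\le36\pi\sqrt\omega\,(\Lambda\kappa)^N\,2^p\|O\|\qquad(0\le t\le T). \tag{21}$$

At $t=T$, Eq. (19) gives $O_T=O$. Also $f(0)=-Q/2$ and $f(T)=0$, so Eq. (3) gives $\mathcal U(T)=W(T)B_Q$. This proves Eq. (7).

At intermediate times, for $\kappa\le1/2$,

$$\|O_t-O\|\le3\cdot2^p\|O\|\sum_{k\ge1}\kappa^k\le6\kappa\,2^p\|O\|.$$

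Together with Eq. (21), this proves Eq. (8) and completes the proof of the theorem. ∎

## IV. Characterization of the pairing state: boosting and freezing protocols

We apply $F_Q$ once and then repeat $F_0$ with period $T$. For unitaries $W_1$ and $W_2$,

$$\|(W_2W_1)^\dagger O\,W_2W_1-O\|\le\|W_2^\dagger OW_2-O\|+\|W_1^\dagger OW_1-O\| .$$

The errors of successive periods therefore at most add. For any initial state, pure or mixed, and any two sites,

$$\big|P_{r,r'}(nT)-e^{-iQ(\bar r-\bar r')}P_{r,r'}(0)\big|\le4n\varepsilon. \tag{22}$$

With the choice of $N$ in Eq. (9), **the right side is at most $4e^{-\omega^\gamma}$ for all $n\le e^{\omega^\gamma}$**. On the chain, $P(k,nT)/L$ equals $P(k-Q,0)/L$ to the same accuracy.

The motion within a period is also controlled. The operator $\Delta_r^\dagger\Delta_{r'}$ commutes with $D$, so Eqs. (3) and (8) give, for all $t\le nT$,

$$\big|P_{r,r'}(t)-e^{-ik^*(t)(\bar r-\bar r')}P_{r,r'}(0)\big|\le24\kappa+4n\varepsilon, \tag{23}$$

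where $k^*(t)=2\int_0^tF\,dt'$. After the first carrier cycle,

$$k^*(t)=Q+2z_0\sin\omega t+O(\omega^{-1/2}).$$

The pair distribution thus oscillates almost rigidly around $Q$. Reference [4] observed a harmonic motion of the peak over a few carrier cycles. Here it persists for $e^{\omega^\gamma}$ periods, with an error $O(\omega^{-1/4})$ in the correlations.

For comparison, consider the unmodified sinusoid at the Bessel zero. Restoring $|U|$, the strong-coupling expansion of Ref. [6] gives the nearest-neighbor pair interaction

$$\sum_l\frac{2J^2\mathcal J_l(z_0)^2}{|U|+l\omega}=-4J^2|U|\sum_{l\ge1}\frac{\mathcal J_l(z_0)^2}{l^2\omega^2-U^2}.$$

This never vanishes for $\omega>|U|$, and it suggests a dephasing time of order $\omega^2/(J^2|U|)$. The estimate is perturbative and plays no role in our proof.

We now describe three applications of Eq. (22).

*The attractive ground state.* Start from the ground state of the attractive chain, as in Ref. [4]. Its algebraic pair correlations acquire the FF phase $e^{-iQ(r-r')}$, with $Q$ anywhere in the Brillouin zone. Their magnitude is preserved at every distance where it is large compared with $n\varepsilon$. For a power-law decay, this includes stretched-exponentially large distances. A final application of $F_{-Q}$ restores the initial expectation value of every $p$-site observable, up to $2^p(n+1)\varepsilon\|O\|$.

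*True long-range order.* Let $\eta^+=\sum_r(-1)^{\bar r}\Delta_r^\dagger$. Yang's state $(\eta^+)^m|0\rangle$ is an eigenstate of $H$ [21]. For $r\ne r'$ it has

$$P_{r,r'}=(-1)^{\bar r-\bar r'}\frac{m(L-m)}{L(L-1)} .$$

Starting from this state, Eq. (22) gives off-diagonal long-range order at the freely chosen momentum $\pi+Q$ along each axis. This order lasts for $e^{\omega^\gamma}$ periods, even in one dimension.

*Storage at the zone edge.* On the chain, apply $F_\pi$ once and then switch off the force. The operator $\eta^+(\eta^+)^\dagger$ commutes with $H$ [21], so $P(\pi)$ is conserved afterwards. Hence, for every initial state and all $t\ge T$,

$$|P(\pi,t)-P(0,0)|/L\le4\varepsilon .$$

The construction also applies to the spinless chain with $D=\sum_rn_rn_{r+1}$, in which Ref. [8] found that interactions destroy dynamical localization. A hop again changes $D$ by $0$ or $\pm1$, so Eq. (4) and the waveforms are unchanged. The terms of $K_s$ now act on four sites, which changes only the numerical constant in the last bound of Eq. (20). Repeating $F_0$ therefore freezes every density profile of that model for a stretched-exponential time.

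## V. CONCLUSIONS

We have proved that a uniform force of amplitude $O(\omega)$ can give a Hubbard pair condensate any momentum along the force direction and hold it for $\exp[(\omega/|U|)^\gamma]$ periods. The interaction stays on throughout, and the bounds are uniform in the system size. The waveform is the limit of a convergent iteration. It is independent of the hopping, the dimension, the filling and the initial state.

The result has limitations. The drive is not strictly monochromatic, although its sidebands have relative amplitude only $O(\sqrt{|U|/\omega})$. The term FF refers, as in Ref. [4], to the pair momentum distribution of a driven state, and not to an equilibrium phase. We assume a single band, an exactly known $U$, and no trap or control noise. The constants are not optimized: the exponent $\gamma$ is small and the threshold frequency is large, so the bounds are not informative at the parameters simulated in Ref. [4]. The optimal exponent remains open, as does the possibility of freezing the infinite system forever with a finite force.
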